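\documentclass[a4paper, 12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PID}{\mathrm{PID}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\title{The P-Ideal Dichotomy and the Failure of Kurepa's Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $\mathrm P$-ideal dichotomy implies that there are no Kurepa trees. Together with $\mathfrak b>\omega_1$, it implies that there are no weak Kurepa trees, and it determines $2^{\aleph_1}$ from $2^{\aleph_0}$.
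\end{abstract}

\maketitle

\section{Introduction}

The P-ideal dichotomy (PID) was formulated for ideals on $\omega_1$ by Abraham and Todor\v{c}evi\'c \cite{AT}, and for ideals on arbitrary sets by Todor\v{c}evi\'c \cite{T00}. It follows from PFA and is consistent with CH. It rules out Souslin trees \cite{AT} and $\square(\lambda)$-sequences for regular $\lambda\geq\omega_2$ \cite{T00}, and it implies the Singular Cardinal Hypothesis \cite{Viale}. Raghavan \cite{Rag} showed that it refutes $\square_{\kappa,\omega}$, and Torres-P\'erez and Wu \cite{TW} recently strengthened this to the failure of $\square(\lambda,\omega)$ for all regular $\lambda\geq\omega_2$. These results belong to a general project: to find the consequences of PFA that already follow from PID, either alone or with one inequality between cardinal invariants (see \cite{T11,RT}).

There are two classical problems about $\omega_1$-trees, Souslin's and Kurepa's. The first gave one of the original applications of PID. As for the second, Silver \cite{Silver} obtained a model without Kurepa trees, and Mitchell \cite{Mitchell} one without weak Kurepa trees. Rado's Conjecture refutes Kurepa's Hypothesis, by way of Chang's Conjecture \cite{T93}. Weak Kurepa trees are excluded by PFA \cite{Baum} and by the guessing model principle \cite{CK}, which also holds in several specific models of PID \cite{LS}. As far as we know, it was not known whether PID itself has any effect on Kurepa trees. Its restriction to ideals on $\omega_1$ cannot refute them, because that restriction has no large cardinal strength \cite{AT}.

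We prove that PID implies that there are no Kurepa trees, and that $\PID+\bb>\omega_1$ implies that there are no weak Kurepa trees. In both cases the trees in question also acquire no new cofinal branch unless $\omega_1$ is collapsed. It follows that under $\PID+\bb>\omega_1$ the value of $2^{\aleph_1}$ is the least one allowed by the value of $2^{\aleph_0}$. We also show that $\bb>\omega_1$ cannot be weakened to the failure of CH in the result on weak Kurepa trees.

The proof has two parts. The first is a compactness theorem. Under PID, if an inverse system of countable sets over a $\sigma$-directed order has no thread, then this is already witnessed on a chain of length $\omega_1$. The second is a ZFC construction. By placing a copy of an Aronszajn tree along each branch of a Kurepa tree, we obtain a system which has a thread on every such chain but has no thread. The compactness theorem also gives a short new proof of the theorem of \cite{TW}.

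Some of our tools are familiar. Ideals of sets on which certain functions are finite-to-one appear in \cite{T00,Viale,Rag,TW}, and our use of $\bb$ to obtain a P-ideal follows \cite{Rag}. The ultrafilter argument in Claim~\ref{disjoint} adapts the usual proof of a lemma of Baumgartner, Malitz and Reinhardt \cite{BMR}. Inverse systems indexed by small sets were studied by Jech \cite{Jech}, and Eskew \cite{Eskew} applied PID to coherent systems of this kind. We make no coherence assumption.

\section{Definitions, notation and basic facts}

\subsection{Trees}

Let $T$ be a tree of height $\omega_1$. We write $T_\alpha$ for its $\alpha$-th level and $t\rest\alpha$ for the node of $T_\alpha$ below or equal to $t$. A \emph{cofinal branch} is a chain $b$ that meets every level, and $b(\alpha)$ is its element in $T_\alpha$. If $t\in T_\beta$ and $t\neq b(\beta)$, then $\Delta(t,b)$ is the least $\alpha\leq\beta$ with $t\rest\alpha\neq b(\alpha)$. For distinct cofinal branches $b,d$, the ordinal $\Delta(b,d)$ is the least $\alpha$ with $b(\alpha)\neq d(\alpha)$.

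\begin{definition}
A \emph{weak Kurepa tree} is a tree of height and size $\omega_1$ with at least $\omega_2$ cofinal branches. It is a \emph{Kurepa tree} if all its levels are countable.
\end{definition}

Fix injections $e_\beta:\beta\to\omega$, for $\beta<\omega_1$, such that $e_\alpha$ and $e_\beta\rest\alpha$ differ in only finitely many places whenever $\alpha<\beta$ (see \cite[II.5.9]{Kunen}). For each $\delta<\omega_1$,
$$A_\delta=\{e_\beta\rest\delta:\delta\leq\beta<\omega_1\}$$
is then a countable set of injections from $\delta$ to $\omega$. Put $e(\alpha,\beta)=e(\beta,\alpha)=e_\beta(\alpha)$ for $\alpha<\beta$, and $e(\alpha,\alpha)=0$.

An \emph{outer model} is a transitive model of ZFC containing $V$. Nothing is lost by thinking of generic extensions.

\subsection{Inverse systems}

A partial order $P$ is \emph{$\sigma$-directed} if every countable subset of $P$ has an upper bound. In that case, whenever a cofinal subset of $P$ is covered by countably many sets, one of these sets is cofinal.

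\begin{definition}
An \emph{inverse system} over $P$ consists of sets $S_p$ for $p\in P$, and maps $\pi^q_p:S_q\to S_p$ for $p\leq q$, such that $\pi^p_p$ is the identity and $\pi^q_p\circ\pi^r_q=\pi^r_p$ for $p\leq q\leq r$. The maps need not be onto. A \emph{thread} is an element $f\in\prod_{p\in P}S_p$ with $\pi^q_p(f(q))=f(p)$ for all $p\leq q$.

An \emph{$\omega_1$-chain} is a sequence $\langle p_\xi:\xi<\omega_1\rangle$ in $P$ with $p_\eta\leq p_\xi$ for $\eta\leq\xi$. A \emph{thread on the chain} is an element $f\in\prod_{\xi<\omega_1}S_{p_\xi}$ with $\pi^{p_\xi}_{p_\eta}(f(\xi))=f(\eta)$ for all $\eta\leq\xi$.
\end{definition}

We regard the sets $S_p$ as pairwise disjoint, and write $\pi_p(s)$ for $\pi^q_p(s)$.

\subsection{P-ideal dichotomy}

An ideal $\mathcal I\subseteq[X]^{\leq\omega}$ containing all finite subsets of $X$ is a \emph{P-ideal} if for all $a_0,a_1,\ldots\in\mathcal I$ there is $a\in\mathcal I$ such that every $a_n\setminus a$ is finite.

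\begin{definition}
$\PID$ states that each P-ideal $\mathcal I$ on an uncountable set $X$ satisfies one of the following.
\begin{enumerate}
\item Some uncountable $Y\subseteq X$ has all its countable subsets in $\mathcal I$.
\item $X$ is the union of countably many sets, none of which has an infinite subset in $\mathcal I$.
\end{enumerate}
\end{definition}

We write $\cc=2^{\aleph_0}$, and $\bb$ for the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination. PID implies $\bb\leq\omega_2$ (see \cite{T11}). The definition of $\bb$ will be used in the following form.

\begin{remark}\label{bounding}
For $B\subseteq\omega\times\omega$, call $B_i=\{j:(i,j)\in B\}$ the $i$-th \emph{section} of $B$. Given fewer than $\bb$ subsets of $\omega\times\omega$, there is $h\in\omega^\omega$ such that each of the given sets $B$ satisfies, for all but finitely many $i$: if $B_i$ is finite, then $B_i\subseteq h(i)$.
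\end{remark}

Our main result is the following.

\begin{theorem}\label{main}
Assume $\PID$. Let $T$ be a tree of height $\omega_1$ whose levels have size less than $\bb$. Then $T$ has at most $\omega_1$ cofinal branches, and it has no further cofinal branch in any outer model with the same $\omega_1$. In particular:
\begin{enumerate}
\item there are no Kurepa trees;
\item if $\bb>\omega_1$, there are no weak Kurepa trees.
\end{enumerate}
\end{theorem}

We derive it from a compactness theorem.

\begin{theorem}\label{compact}
Assume $\PID$. Let $\langle S_p:p\in P\rangle$ be an inverse system over a $\sigma$-directed order, with $|S_p|<\bb$ for all $p$. If the system has no thread, then there is an $\omega_1$-chain in $P$ on which it has no thread, either in $V$ or in any outer model with the same $\omega_1$.
\end{theorem}

\section{PID and inverse systems}

Assume PID, and fix a system as in Theorem~\ref{compact}. If some $S_p$ is empty, the constant chain with value $p$ is as required. So we assume that all the $S_p$ are nonempty. Since $\bb\leq\omega_2$, we can fix injections $\iota_p:S_p\to\omega_1$.

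Let $X=P\times\omega_1$. Say that $q\in P$ \emph{bounds} a set $a\subseteq X$ if $p\leq q$ for all $(p,\gamma)\in a$. For $x=(p,\gamma)\in X$, $q\geq p$ and $s\in S_q$, define
$$c_x(s)=e\bigl(\gamma,\iota_p(\pi_p(s))\bigr).$$
This number depends on $s$ only through $\pi_p(s)$.

\begin{definition}
Let $\mathcal I$ be the set of countable $a\subseteq X$ for which there is $q\in P$, called a \emph{witness} for $a$, such that $q$ bounds $a$ and
$$\{x\in a:c_x(s)\leq k\}$$
is finite for all $s\in S_q$ and $k\in\omega$.
\end{definition}

If $q$ is a witness for $a$, then every $q'\geq q$ is a witness for every subset of $a$. Hence countably many members of $\mathcal I$ always have a common witness, and $\mathcal I$ is an ideal containing the finite sets.

\begin{lemma}\label{pideal}
$\mathcal I$ is a P-ideal.
\end{lemma}

\begin{proof}
Let $a_n\in\mathcal I$ for $n\in\omega$, and let $q$ be a common witness. Enumerate $a_n=\{x_{n,j}:j<|a_n|\}$ without repetitions. For $s\in S_q$ and $k\in\omega$, the set
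$$B^{s,k}=\{(n,j):j<|a_n|\text{ and }c_{x_{n,j}}(s)\leq k\}$$
has finite sections. There are fewer than $\bb$ such sets, so take $h$ as in Remark~\ref{bounding} and let
$$a=\{x_{n,j}:n\in\omega,\ h(n)\leq j<|a_n|\}.$$
Every $a_n\setminus a$ is finite. Each $B^{s,k}$ contains only finitely many pairs $(n,j)$ with $j\geq h(n)$, so $q$ is a witness for $a$.
\end{proof}

The first alternative of PID gives the chain that we want.

\begin{lemma}\label{first}
Suppose that $Y\subseteq X$ is uncountable and $[Y]^{\leq\omega}\subseteq\mathcal I$. Then there is an $\omega_1$-chain on which there is no thread in any outer model with the same $\omega_1$.
\end{lemma}

\begin{proof}
Take distinct $x_\xi\in Y$ for $\xi<\omega_1$. Recursively choose an $\omega_1$-chain $\langle p_\xi:\xi<\omega_1\rangle$ such that $p_\xi$ is a witness for $\{x_\eta:\eta<\xi\}$.

Suppose that $f$ is a thread on this chain in an outer model with the same $\omega_1$. Define $g:\omega_1\to\omega$ by $g(\eta)=c_{x_\eta}(f(\eta+1))$. Then $g(\eta)=c_{x_\eta}(f(\xi))$ for all $\xi>\eta$, so $g\rest\xi$ is finite-to-one for every $\xi<\omega_1$. But some fibre of $g$ is uncountable, and its first $\omega$ elements lie below some $\xi<\omega_1$. This is a contradiction.
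\end{proof}

Theorem~\ref{compact} therefore follows from PID and the next lemma, which excludes the second alternative.

\begin{lemma}\label{second}
Suppose that the system has no thread and that $X=\bigcup_{n\in\omega}X_n$. Then some $X_n$ has an infinite subset in $\mathcal I$.
\end{lemma}

\section*{Proof of Lemma \ref{second}}

For $A\subseteq X$, let
$$P_A=\{p\in P:(p,\gamma)\in A\text{ for uncountably many }\gamma\}.$$
The sets $P_{X_n}$ cover $P$, so we can fix $A=X_n$ with $P_A$ cofinal. We will find an infinite subset of $A$ in $\mathcal I$.

We first use the second coordinate to make $c_x$ large outside a finite subset of $S_p$.

\begin{claim}\label{root}
Let $p\in P_A$ and $k\in\omega$. There are a finite set $E\subseteq S_p$ and points $x_j=(p,\gamma_j)\in A$, for $j\in\omega$, such that every $s\in S_p\setminus E$ satisfies $c_{x_j}(s)>k$ for all but finitely many $j$.
\end{claim}

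\begin{proof}
The sets $F_\gamma=\{\alpha\leq\gamma:e(\alpha,\gamma)\leq k\}$ are finite. By the $\Delta$-system lemma, there are distinct ordinals $\gamma_j$ with $(p,\gamma_j)\in A$ such that the sets $F_{\gamma_j}$ form a $\Delta$-system. Let $R$ be its root, and let $E=\iota_p^{-1}[R]$.

Fix $\alpha\in\omega_1\setminus R$, and suppose that $e(\alpha,\gamma_j)\leq k$. If $\alpha\leq\gamma_j$, then $\alpha\in F_{\gamma_j}$, which happens for at most one $j$. If $\gamma_j<\alpha$, then $e_\alpha(\gamma_j)\leq k$, which happens for at most $k+1$ values of $j$. Taking $\alpha=\iota_p(s)$ gives the claim.
\end{proof}

The absence of a thread allows us to separate these finite sets.

\begin{claim}\label{disjoint}
Let $E_p\subseteq S_p$ be finite for each $p\in P_A$. There are $r\in P$ and $p_i\in P_A$ with $p_i\geq r$, for $i\in\omega$, such that the sets $\pi_r[E_{p_i}]$ are pairwise disjoint.
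\end{claim}

\begin{proof}
Choose $m\in\omega$ and a cofinal set $Q\subseteq P_A$ such that $|E_p|=m$ for all $p\in Q$. Write $E_p=\{s^p_l:l<m\}$. Let $\mathcal U$ be an ultrafilter on $Q$ containing $\{p\in Q:p\geq r\}$ for every $r\in P$. For $l<m$, $r\in P$ and $t\in S_r$, put
$$Q(l,r,t)=\{p\in Q:p\geq r\text{ and }\pi_r(s^p_l)=t\}.$$

Fix $l<m$. If for every $r$ there were $t_r\in S_r$ with $Q(l,r,t_r)\in\mathcal U$, then $r\mapsto t_r$ would be a thread. So there is $r_l$ such that $Q(l,r_l,t)\notin\mathcal U$ for all $t\in S_{r_l}$.

Let $r$ be above all the $r_l$. For $t\in S_r$ and $l<m$ we have $Q(l,r,t)\subseteq Q(l,r_l,\pi_{r_l}(t))$, so $Q(l,r,t)\notin\mathcal U$. Consequently, for every finite $F\subseteq S_r$,
$$\{p\in Q:p\geq r\text{ and }\pi_r[E_p]\cap F=\emptyset\}\in\mathcal U.$$
We can now choose the $p_i$ one after another.
\end{proof}

\begin{claim}\label{fixedk}
Let $k\in\omega$. There are points $y_i\in A$, for $i\in\omega$, and $q\in P$ bounding them, such that every $s\in S_q$ satisfies $c_{y_i}(s)>k$ for all but finitely many $i$.
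\end{claim}

\begin{proof}
For each $p\in P_A$, let $E_p$ and $\langle x^p_j:j\in\omega\rangle$ be given by Claim~\ref{root}. Take $r$ and $\langle p_i:i\in\omega\rangle$ from Claim~\ref{disjoint}, and let $q$ be above all the $p_i$. Write $x_{i,j}=x^{p_i}_j$. For $s\in S_q$, let
$$B^s=\{(i,j):c_{x_{i,j}}(s)\leq k\}.$$
If $\pi_{p_i}(s)\in E_{p_i}$, then $\pi_r(s)\in\pi_r[E_{p_i}]$, and this holds for at most one $i$. For every other $i$, the $i$-th section of $B^s$ is finite. Take $h$ as in Remark~\ref{bounding} for the sets $B^s$, and let $y_i=x_{i,h(i)}$.
\end{proof}

For each $k$, let $\langle y^k_i:i\in\omega\rangle$ and $q_k$ be given by Claim~\ref{fixedk}. Let $q$ be above all the $q_k$. For $s\in S_q$, the set
$$\{(k,i):c_{y^k_i}(s)\leq k\}$$
has finite sections. Take $h$ as in Remark~\ref{bounding} for these sets, and put $z_k=y^k_{h(k)}$. Then every $s\in S_q$ satisfies $c_{z_k}(s)>k$ for all but finitely many $k$. Hence $q$ is a witness for the set $\{z_k:k\in\omega\}\subseteq A$. This set is infinite, because $S_q\neq\emptyset$ and $c_{z_k}(s)$ tends to infinity for $s\in S_q$. This proves Lemma~\ref{second}, and with it Theorem~\ref{compact}. \qed

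\section{PID and Kurepa trees}

Fix a tree $T$ of height $\omega_1$. The construction of this section takes place in ZFC. For a set $D$ of cofinal branches, write $D(\delta)=\{d(\delta):d\in D\}$.

\begin{definition}
Let $P$ be the set of pairs $(\delta,D)$ such that $\delta<\omega_1$, $D$ is a countable set of cofinal branches of $T$, and the map $d\mapsto d(\delta)$ is injective on $D$. Put $(\delta,D)\leq(\delta',D')$ if $\delta\leq\delta'$ and $D\subseteq D'$.
\end{definition}

Countably many distinct branches are separated at all sufficiently high levels, so $P$ is $\sigma$-directed.

An element of our system at $(\delta,D)$ will be a node of $T_\delta$. If the node lies on a branch of $D$, it also carries a member of $A_\delta$. The latter should be thought of as $e_\beta\rest\delta$, where $\beta$ is a prediction of the level at which that branch will be left.

\begin{definition}\label{system}
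Let $*$ be a new symbol. For $p=(\delta,D)\in P$, let
$$S_p=\bigl(D(\delta)\times A_\delta\bigr)\cup\bigl((T_\delta\setminus D(\delta))\times\{*\}\bigr).$$
Let $p=(\delta,D)\leq p'=(\delta',D')$ and $(t,h)\in S_{p'}$. If $t\rest\delta\notin D(\delta)$, put $\pi_p(t,h)=(t\rest\delta,*)$. Otherwise, let $d$ be the unique member of $D$ with $d(\delta)=t\rest\delta$, and put
$$\pi_p(t,h)=
\begin{cases}
(t\rest\delta,\ h\rest\delta)&\text{if }t=d(\delta'),\\
(t\rest\delta,\ e_{\Delta(t,d)}\rest\delta)&\text{if }t\neq d(\delta').
\end{cases}$$
\end{definition}

In the first case $t\in D'(\delta')$, so $h\in A_{\delta'}$. In the second case $\Delta(t,d)>\delta$. Thus $\pi_p(t,h)\in S_p$ in all cases.

\begin{lemma}\label{issystem}
This is an inverse system.
\end{lemma}

\begin{proof}
Clearly $\pi^p_p$ is the identity. Let $p=(\delta,D)$, $p'=(\delta',D')$ and $p''=(\delta'',D'')$ satisfy $p\leq p'\leq p''$, and let $(t,h)\in S_{p''}$. We compare $\pi_p(t,h)$ with $\pi_p(\pi_{p'}(t,h))$. Both have first coordinate $t\rest\delta$. If $t\rest\delta\notin D(\delta)$, both have second coordinate $*$. So suppose that $t\rest\delta=d(\delta)$, where $d\in D\subseteq D'$.

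If $t=d(\delta'')$, then $\pi_{p'}(t,h)=(d(\delta'),h\rest\delta')$, and both second coordinates are $h\rest\delta$.

If $t\neq d(\delta'')$, let $\beta=\Delta(t,d)$. The second coordinate of $\pi_p(t,h)$ is $e_\beta\rest\delta$. If $\beta>\delta'$, then $\pi_{p'}(t,h)=(d(\delta'),e_\beta\rest\delta')$. If $\beta\leq\delta'$, then $t\rest\delta'\neq d(\delta')$ and $\Delta(t\rest\delta',d)=\beta$. In either case the second coordinate of $\pi_p(\pi_{p'}(t,h))$ is $e_\beta\rest\delta$ as well.
\end{proof}

\begin{lemma}\label{nothread}
The system has no thread.
\end{lemma}

\begin{proof}
Suppose that $f$ is a thread. The first coordinates of the pairs $f(\delta,\emptyset)$, for $\delta<\omega_1$, form a cofinal branch $d$. Since $(\delta,\emptyset)\leq(\delta,\{d\})$, we have $f(\delta,\{d\})=(d(\delta),h_\delta)$ for some $h_\delta\in A_\delta$. By Definition~\ref{system}, $h_\delta=h_{\delta'}\rest\delta$ for $\delta\leq\delta'$. Hence $\bigcup_{\delta<\omega_1}h_\delta$ is an injection from $\omega_1$ into $\omega$, which is absurd.
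\end{proof}

On the other hand, any branch that a chain does not mention gives a thread on that chain.

\begin{lemma}\label{chainthread}
Let $\langle p_\xi:\xi<\omega_1\rangle$ be an $\omega_1$-chain in $P$, with $p_\xi=(\delta_\xi,D_\xi)$. Let $W$ be an outer model with the same $\omega_1$, possibly $V$ itself. If $b\in W$ is a cofinal branch of $T$ and $b\notin\bigcup_{\xi<\omega_1}D_\xi$, then $W$ contains a thread on the chain.
\end{lemma}

\begin{proof}
Work in $W$. Define
$$f(\xi)=
\begin{cases}
(b(\delta_\xi),\ *)&\text{if }b(\delta_\xi)\notin D_\xi(\delta_\xi),\\
(b(\delta_\xi),\ e_{\Delta(b,d)}\rest\delta_\xi)&\text{if }b(\delta_\xi)=d(\delta_\xi)\text{ with }d\in D_\xi.
\end{cases}$$
Given $\eta\leq\xi$, choose $\theta<\omega_1$ above $\delta_\xi$ and above $\Delta(b,d)$ for all $d\in D_\xi$. Then $q=(\theta,D_\xi)$ is an element of $P$ above $p_\xi$, and $s=(b(\theta),*)$ belongs to $S_q$. By Definition~\ref{system}, $f(\xi)=\pi_{p_\xi}(s)$ and $f(\eta)=\pi_{p_\eta}(s)$. Lemma~\ref{issystem} now gives $\pi_{p_\eta}(f(\xi))=f(\eta)$.
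\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The levels of $T$ have size less than $\bb$ and each $A_\delta$ is countable, so $|S_p|<\bb$ for all $p\in P$. By Lemma~\ref{nothread} and Theorem~\ref{compact}, there is an $\omega_1$-chain $\langle(\delta_\xi,D_\xi):\xi<\omega_1\rangle$ on which there is no thread in any outer model with the same $\omega_1$. By Lemma~\ref{chainthread}, every cofinal branch of $T$ in such a model belongs to $\bigcup_{\xi<\omega_1}D_\xi$. This set lies in $V$ and has size at most $\omega_1$.
\end{proof}

Todor\v{c}evi\'c \cite{T82} derived the conclusion of the next corollary from $\cc=\omega_2$ and the specialization of all trees of size $\omega_1$.

\begin{corollary}
Assume $\PID$ and $\bb=\cc=\omega_2$. Suppose that an outer model $W$ contains a function $f:\omega_1^V\to2$ such that $f\notin V$ but all proper initial segments of $f$ are in $V$. Then $\omega_1^V$ or $\omega_2^V$ is not a cardinal in $W$.
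\end{corollary}

\begin{proof}
Suppose that both are cardinals in $W$. Enumerate $(2^{<\omega_1})^V$ in $V$ in order type $\omega_2$. The proper initial segments of $f$ all appear before some $\alpha<\omega_2$. The downward closure of the first $\alpha$ nodes is a tree of height and size $\omega_1$ in $V$, and $f$ gives a new cofinal branch of it. This contradicts Theorem~\ref{main}.
\end{proof}

\section{PID and cardinal arithmetic}

Lambie-Hanson and Stejskalov\'a \cite{LS} obtained the conclusion of the following theorem from a weak form of the guessing model principle.

\begin{theorem}\label{arith}
Assume $\PID$ and $\bb>\omega_1$. Then $2^{\aleph_1}=\cc$ if $\cf(\cc)\neq\omega_1$, and $2^{\aleph_1}=\cc^+$ if $\cf(\cc)=\omega_1$.
\end{theorem}

Let $u(\mu)$ be the least size of a cofinal subset of $([\mu]^{\leq\omega},\subseteq)$. The next lemma combines Viale's proof of the Singular Cardinal Hypothesis \cite{Viale} with a stabilization argument of Shelah, much as in \cite{LS}. We claim no novelty for it, and give the details for completeness.

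\begin{lemma}\label{ssh}
$\PID$ implies that $u(\mu)\leq\mu^+$ for every infinite cardinal $\mu$.
\end{lemma}

\begin{proof}
Since $u$ is monotone, it suffices to prove by induction that $u(\lambda)\leq\lambda$ whenever $\cf(\lambda)>\omega$. Countable subsets of such a $\lambda$ are bounded, so the inductive step is immediate unless $\lambda=\mu^+$ with $\cf(\mu)=\omega<\mu$. In that case, fix infinite cardinals $\mu_n$ increasing to $\mu$.

By Shelah's theorem on the approachability ideal \cite{Sh420}, there are countable sets $a_\beta\subseteq\beta$, for $\beta<\lambda$, and a stationary set $\Sigma\subseteq\lambda$ with the following property. Each $\delta\in\Sigma$ has a cofinal subset of order type $\omega_1$ whose proper initial segments all belong to $\{a_\beta:\beta<\delta\}$.

Write each $\beta<\lambda$ as an increasing union $\bigcup_n b^\beta_n$, with $|b^\beta_n|\leq\mu_n$ and $a_\beta\subseteq b^\beta_0$. Define recursively
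$$K(n,\beta)=b^\beta_n\cup\bigcup\{K(n,\alpha):\alpha\in b^\beta_n\}.$$
The sets $K(n,\beta)$ increase with $n$, have size at most $\mu_n$, and have union $\beta$. If $\alpha<\beta$, then $K(n,\alpha)\subseteq K(n,\beta)$ for all large $n$. If $\alpha\in a_\beta$, this holds for all $n$.

Fix a countable $z\subseteq\lambda$, and let $J_\beta$ be the family of subsets of $z$ contained in some $K(n,\beta)$. The families $J_\beta$ increase with $\beta$. We claim that they are eventually constant. Otherwise there is $\delta\in\Sigma$ such that $\langle J_\alpha:\alpha<\delta\rangle$ is not eventually constant. Let $C\subseteq\delta$ be a cofinal set given by the choice of $\Sigma$. Since $z$ is countable, some proper initial segment $a_\beta$ of $C$, with $\beta<\delta$, satisfies
$$z\cap\bigcup_{\alpha\in C}K(n,\alpha)\subseteq\bigcup_{\alpha\in a_\beta}K(n,\alpha)\subseteq K(n,\beta)$$
for all $n$. Then $J_\alpha\subseteq J_\beta$ for all $\alpha\in C$, a contradiction. So we can fix $\beta(z)>\sup z$ at which $J_\beta$ has its final value.

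Let $\mathcal J$ be the ideal of countable subsets of $\lambda$ that meet every $K(n,\beta)$ in a finite set. A subset of $z$ is in $\mathcal J$ as soon as it meets every $K(n,\beta(z))$ in a finite set. Thus, if $z_i\in\mathcal J$ for $i\in\omega$ and $z=\bigcup_iz_i$, then $\bigcup_i(z_i\setminus K(i,\beta(z)))\in\mathcal J$. So $\mathcal J$ is a P-ideal.

Any subset of $\lambda$ of size $\omega_1$ is bounded, and so meets some $K(n,\beta)$ in an infinite set. Hence PID gives $A\subseteq\lambda$ of size $\lambda$ with no infinite subset in $\mathcal J$. Every countable $z\subseteq A$ is contained in some $K(n,\beta(z))$: otherwise, choosing a point of $z\setminus K(n,\beta(z))$ for each $n$ would produce an infinite member of $\mathcal J$. There are $\lambda$ sets $K(n,\beta)$, and $u(\mu_n)<\lambda$ by induction. Therefore $u(\lambda)=u(|A|)\leq\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arith}]
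For $Z\subseteq2^{<\omega_1}$, let $B(Z)$ be the set of $f\in2^{\omega_1}$ such that $f\rest\alpha\in Z$ for uncountably many $\alpha$. We prove by induction on $\mu\geq\omega_1$ that if $|Z|\leq\mu$, then $|B(Z)|\leq\mu^+$, and that $|B(Z)|\leq\mu$ unless $\cf(\mu)=\omega_1<\mu$. Taking $Z=2^{<\omega_1}$ and using K\"onig's inequality $\cf(2^{\aleph_1})>\omega_1$ then gives the theorem. We may assume that $Z$ is closed under initial segments.

The case $\mu=\omega_1$ follows from Theorem~\ref{main}. If $\cf(\mu)\neq\omega_1$, write $Z$ as an increasing union of $\cf(\mu)$ sets $Z_i$ of size less than $\mu$. Then $B(Z)=\bigcup_iB(Z_i)$, so $|B(Z)|\leq\mu$.

Suppose that $\cf(\mu)=\omega_1<\mu$. We adapt the combinatorial proof of Silver's theorem \cite{BP}. Let $\langle\mu_\delta:\delta<\omega_1\rangle$ be a continuous increasing sequence of uncountable cardinals with supremum $\mu$. Write $Z$ as an increasing union of sets $Z_\delta$ with $|Z_\delta|\leq\mu_\delta$. By Lemma~\ref{ssh}, there is a cofinal family $\{z^\delta_i:i<\mu_\delta^+\}$ in $[Z_\delta]^{\leq\omega}$.

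For $f\in B(Z)$, let $C_f$ be a club of limit ordinals $\delta$ such that $\{f\rest\alpha:\alpha<\delta\}\subseteq Z_\delta$. For $\delta\in C_f$, choose $\varphi_f(\delta)<\mu_\delta^+$ such that $z^\delta_{\varphi_f(\delta)}$ contains this set. Write $g\preceq f$ if $\varphi_g(\delta)\leq\varphi_f(\delta)$ for stationarily many $\delta\in C_f\cap C_g$. Any two members of $B(Z)$ are comparable under $\preceq$.

Fix $f$. For $\delta\in C_f$, list $\{z^\delta_i:i\leq\varphi_f(\delta)\}$ as $\{w^\delta_j:j<\mu_\delta\}$. For $\eta<\omega_1$, let
$$W_\eta=\bigcup\{w^\delta_j:\delta\in C_f,\ \delta>\eta,\ j<\mu_\eta\},$$
so that $|W_\eta|\leq\mu_\eta$. If $g\preceq f$, then for stationarily many $\delta$ there is $j<\mu_\delta$ with $\{g\rest\alpha:\alpha<\delta\}\subseteq w^\delta_j$. By continuity and Fodor's lemma, there is one $\eta$ such that $j<\mu_\eta$ for stationarily many of these $\delta$. Thus $g\in B(W_\eta)$. By induction, there are at most $\mu$ functions $g\preceq f$.

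If $|B(Z)|>\mu^+$, take $F\subseteq B(Z)$ of size $\mu^+$. Some $g\in B(Z)$ satisfies $g\not\preceq f$ for all $f\in F$. Then $f\preceq g$ for all $f\in F$, a contradiction.
\end{proof}

\section{PID and square sequences}

We show that the theorem of Torres-P\'erez and Wu is also an instance of Theorem~\ref{compact}. The proof uses Todor\v{c}evi\'c's function $\rho_2$, as in \cite{T00}.

Let $\lambda\geq\omega_2$ be regular. Suppose that for each limit $\delta<\lambda$ we are given a nonempty countable family $\mathscr C_\delta$ of clubs in $\delta$, and that $C\cap\alpha\in\mathscr C_\alpha$ whenever $C\in\mathscr C_\delta$ and $\alpha<\delta$ is a limit point of $C$. The failure of $\square(\lambda,\omega)$ says that there is always a club $C\subseteq\lambda$ with $C\cap\alpha\in\mathscr C_\alpha$ for all its limit points $\alpha<\lambda$.

\begin{corollary}[Torres-P\'erez and Wu \cite{TW}]
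Under $\PID$, the principle $\square(\lambda,\omega)$ fails for every regular $\lambda\geq\omega_2$.
\end{corollary}

\begin{proof}
Choose $C_\beta\in\mathscr C_\beta$ for limit $\beta$, and let $C_{\beta+1}=\{\beta\}$. Define $\rho(\beta,\beta)=0$, and $\rho(\alpha,\beta)=\rho(\alpha,\min(C_\beta\setminus\alpha))+1$ for $\alpha<\beta$. For $C\in\mathscr C_\delta$ and $\alpha<\delta$, put $\rho_C(\alpha)=\rho(\alpha,\min(C\setminus\alpha))+1$. Thus $\rho_C(\alpha)=1$ exactly when $\alpha\in C$. Say that a function $f$ is \emph{standard at $\delta$} if there are $n\in\omega$, $C\in\mathscr C_\delta$ and $\xi<\delta$ such that $f(\alpha)=n+\rho_C(\alpha)$ for all $\alpha\in[\xi,\delta)$.

For every limit $\delta\leq\beta$, the function $\rho(\cdot,\beta)$ is standard at $\delta$. This is proved by induction on $\beta$. If $C_\beta\cap\delta$ is unbounded in $\delta$, take $C=C_\beta\cap\delta$ and $n=0$. Otherwise $\rho(\alpha,\beta)=\rho(\alpha,\min(C_\beta\setminus\delta))+1$ for all large $\alpha<\delta$, and the inductive hypothesis applies.

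For $a\in[\lambda]^{\leq\omega}$, let
$$S_a=\{\rho(\cdot,\beta)\rest a:\beta<\lambda\text{ and }a\subseteq\beta\}.$$
With the restriction maps, this is an inverse system over $([\lambda]^{\leq\omega},\subseteq)$. Each $S_a$ is countable, by induction on the order type of $a$. Adding a last point to $a$ adds only one natural number. If $a\neq\emptyset$ has no last point, a member of $S_a$ is determined by some $n\in\omega$, $C\in\mathscr C_{\sup a}$ and $\xi\in a$, together with a member of $S_{a\cap\xi}$.

The union of an $\omega_1$-chain is contained in some $\beta<\lambda$, so every such chain carries a thread. By Theorem~\ref{compact}, there is $f:\lambda\to\omega$ with $f\rest a\in S_a$ for all countable $a$.

This $f$ is standard at every $\delta<\lambda$ of cofinality $\omega$. Otherwise, fix $\langle\xi_k:k\in\omega\rangle$ cofinal in $\delta$, and for each triple $(n,C,k)$ choose $\alpha\in[\xi_k,\delta)$ with $f(\alpha)\neq n+\rho_C(\alpha)$. The chosen ordinals form a countable cofinal set $a\subseteq\delta$. Then $f\rest a=\rho(\cdot,\beta)\rest a$ for some $\beta\geq\delta$, although $\rho(\cdot,\beta)$ is standard at $\delta$. This is a contradiction.

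By Fodor's lemma, the same $n$ and $\xi$ work for all $\delta$ in a stationary set $\Sigma$, with clubs $C^\delta\in\mathscr C_\delta$. Let $E=\{\alpha\geq\xi:f(\alpha)=n+1\}$. Then $E\cap\delta=C^\delta\setminus\xi$ for $\delta\in\Sigma$, so $E$ is a club. Let $\eta$ be a limit point of $E$. For $\delta\in\Sigma$ above $\eta$ we have $C^\delta\cap\eta\in\mathscr C_\eta$, so this set has a constant value $C^*$ for unboundedly many $\delta\in\Sigma$. The club $C=C^*\cup(E\setminus\eta)$ satisfies $C\cap\delta=C^\delta$ for all those $\delta$. Hence $C\cap\alpha\in\mathscr C_\alpha$ for every limit point $\alpha<\lambda$ of $C$.
\end{proof}

\section{PID and weak Kurepa trees when $\bb=\omega_1$}

Under CH, the tree $2^{<\omega_1}$ is a weak Kurepa tree. So Theorem~\ref{main}(2) needs some hypothesis beyond PID. We show that the failure of CH is not enough.

\begin{theorem}\label{sharp}
If a supercompact cardinal is consistent, then so is $\PID+\cc=\omega_2$ together with the existence of a weak Kurepa tree.
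\end{theorem}

Say that a proper poset $\mathbb Q$ \emph{preserves Cohen reals} if the following holds. Whenever $N\prec H_\theta$ is countable with $\theta$ large and $\mathbb Q\in N$, $p\in\mathbb Q\cap N$, and $c$ is a Cohen real over $N$, some $(N,\mathbb Q)$-generic $q\leq p$ forces that $c$ is a Cohen real over $N[\dot G]$. Cohen forcing has this property, by the product lemma. So does any proper poset adding no reals, since below a generic condition $N[G]$ has the same reals as $N$. We use two known facts.

\begin{enumerate}
\item[(a)] A countable support iteration of proper posets that preserve Cohen reals is proper and preserves Cohen reals. In particular, it keeps the set of ground model reals nonmeager \cite[Section 6.3.C]{BJ}.
\item[(b)] If a P-ideal fails the second alternative of PID, then a proper poset adding no reals forces the first alternative for it \cite{T00}. Hence the forcing axiom for proper posets adding no reals, for $\omega_1$ dense sets, implies PID.
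\end{enumerate}

Assume CH in $V$. Let $T=(2^{<\omega_1})^V$, regarded also as a forcing ordered by reverse inclusion.

\begin{lemma}\label{proper}
Let $W$ be an outer model with the same $\omega_1$ in which $V\cap\omega^\omega$ is nonmeager. Then in $W$, the forcing $T$ is proper and adds no reals.
\end{lemma}

\begin{proof}
Work in $W$. Let $N\prec H_\theta$ be countable and contain an enumeration of $T$ in order type $\omega_1$ that belongs to $V$. Then $R=T\cap N$ is a countable set in $V$. Fix $t\in R$. For $x\in R^\omega$, let $t^x_0=t$. Let $t^x_{i+1}=x(i)$ if $x(i)$ extends $t^x_i$, and $t^x_{i+1}=t^x_i$ otherwise.

For each dense $D\subseteq T$ in $N$, the set of $x$ such that some $t^x_i$ lies in $D$ is open and dense in $R^\omega$. By the hypothesis on $W$, some $x\in V$ belongs to all of these countably many sets. Then $\bigcup_it^x_i\in T$ extends $t$, and it extends a member of $D\cap N$ for every dense $D\in N$. This proves both assertions.
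\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We may assume that CH holds and that $\kappa$ is supercompact. Let $\ell:\kappa\to V_\kappa$ be a Laver function. Define a countable support iteration $\langle\mathbb P_\alpha,\dot{\mathbb Q}_\alpha:\alpha<\kappa\rangle$ as follows. If $\alpha$ is inaccessible and $\ell(\alpha)$ is a $\mathbb P_\alpha$-name for a proper poset adding no reals, let $\dot{\mathbb Q}_\alpha=\ell(\alpha)$. If $\alpha$ is a successor, force with $T$. At all other stages, add a Cohen real. By induction, using (a) and Lemma~\ref{proper}, every iterand is proper and preserves Cohen reals.

The limit $\mathbb P_\kappa$ is proper and $\kappa$-c.c., and it has size $\kappa$. It adds $\kappa$ reals. It collapses all cardinals strictly between $\omega_1$ and $\kappa$, because the Laver function guesses the relevant $\sigma$-closed collapses. So it forces $\cc=\kappa=\omega_2$. Baumgartner's consistency proof of PFA shows that it forces the forcing axiom for proper posets adding no reals, and hence PID by (b). Finally, every successor stage adds a new cofinal branch to $T$. So in the extension $T$ has height and size $\omega_1$, and it has $\omega_2$ cofinal branches.
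\end{proof}

By Lemma~\ref{proper}, forcing with $T$ over the final model preserves $\omega_1$ and adds yet another branch. Thus both conclusions of Theorem~\ref{main} fail there for a tree with levels of size at most $\omega_1=\bb$.

\end{document}
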